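\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Teff}{T_{\rm eff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}
\title{Does a finite lifetime harden the photon spectrum of a thermalized plasma?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the direct photon yield of a plasma of finite size and finite lifetime, to lowest order in $\alpha_{em}$ and to all orders in the strong interaction. The current is conserved, and no switching function or subtraction is used. The plasma is the conformal soliton flow of a unitary conformal field theory, a fireball of size $L$ that reaches a peak temperature $T_0$ and then disperses. The yield in each multipole is an explicit positive integral of the equilibrium spectral functions on the three-sphere. It vanishes for the vacuum and for free quarks, and the light cone operator product expansion implies that it is finite. For photons within any fixed impact parameter the spectrum has no power law tail. Unless it vanishes, it falls exponentially with the exact inverse slope $\Teff=[2L\tanh(1/(2T_0L))]^{-1}$, whatever the coupling. A semiclassical evaluation for $T_0L\gg1$ reproduces the S-matrix yield and gives its first correction. This correction is of relative order $1/(T_0L)$ and describes the virtual photon cloud of the medium.
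\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Direct photons leave a quark gluon plasma (QGP) without rescattering, so their spectrum is a record of its hottest stage. The standard way of reading this record is to compute an S-matrix emission rate for an infinite, stationary plasma~\cite{mclerran,AMY} and to integrate it over a hydrodynamic history. Recent calculations refine the flow and the local distributions, but still integrate a local rate~\cite{paquet,naik,brito}.

A real QGP lasts about $10~\mathrm{fm}/c$. Boyanovsky and de Vega~\cite{BdV}, following ref.~\cite{wang}, argued that this opens energy non-conserving channels already at $\mathcal{O}(\alpha_{em}\alpha_s^0)$. After modelling the formation stage by a time scale $\Gamma^{-1}$ and subtracting the virtual photon cloud, they found a tail $\sim T^3\Gamma^2/k^5$ that overtakes the S-matrix yield above about $4~\mathrm{GeV}$. They concluded that direct photons may not be a clean signal of a thermalized plasma (see also~\cite{BdV2}).

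Fraga, Gelis and Schiff~\cite{FGS} objected that the underlying formula switches the electromagnetic coupling on and off at finite times, and that its subtractions are not derived. Serreau~\cite{serreau} expressed the yield of a general state through its non-equilibrium polarization tensor and began a gradient expansion. Michler and collaborators obtained ultraviolet integrable spectra of asymptotic photons in two one-loop models. The first, with a time dependent quark mass, conserves the current but does not describe an interacting thermal plasma~\cite{michler1}. The second, with time dependent occupation numbers, is built on an ansatz that violates the Ward identities~\cite{michler0,michler2}. A renormalized finite time calculation, also at one loop, is given in ref.~\cite{dadic}. We know of no calculation in which an interacting thermal plasma forms and disappears under its own Hamiltonian and the photon yield is obtained without a local approximation.

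\bigskip
{\bf Goals of this article:} We carry out such a calculation for a conformal plasma. The state is the conformal soliton flow of Friess, Gubser, Michalogiorgakis and Pufu~\cite{friess}. Our aims are the following.
\begin{itemize}
\item To express the yield of asymptotic photons, to all orders in the strong interaction, in terms of \emph{equilibrium} spectral functions. The result is eq.~(\ref{main}).
\item To show that this yield is finite without subtractions, using the light cone expansion of two currents as the only dynamical input. The result is eq.~(\ref{finite}).
\item To decide whether the finite lifetime produces a power law tail. It does not, and the exact slope is given by eq.~(\ref{slope}).
\item To recover the S-matrix yield for a long lived plasma and to identify the first correction, eq.~(\ref{cloud}).
\end{itemize}
The first three results hold at any size, temperature and coupling in theories such as $\mathcal{N}=4$ super Yang-Mills or QCD at an infrared fixed point. For real QCD they neglect the quark masses, the running of the coupling and hadronization. The fourth is an asymptotic evaluation without error bounds.

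Section~\ref{sec:caveats} recalls the difficulties of finite time formulas, and section~\ref{sec:realtime} defines the state and the observable. The yield is derived in section~\ref{sec:yield} and its slope in section~\ref{sec:slope}. Section~\ref{sec:SM} compares it with the S-matrix yield, and section~\ref{sec:conclusions} contains the conclusions. Two appendices prove the estimates needed for finiteness.

\section{Finite time formulas and their caveats}\label{sec:caveats}

If a static plasma is coupled to the photon vacuum during a time $\Delta t$, one finds~\cite{BdV,FGS}
\be\label{old}
\frac{dN}{d^3x\,d^3k}=\frac{1}{(2\pi)^3k}\int\frac{d\omega}{\pi}\,
n_B(\omega)\,\mathrm{Im}\Pi_T(k,\omega)\,\frac{1-\cos[(\omega-k)\Delta t]}{(\omega-k)^2}\;.
\ee
Here $n_B$ is the Bose-Einstein function and $\Pi_T$ is the polarization tensor summed over the two transverse directions. The part that grows linearly with $\Delta t$ is the S-matrix yield.

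\bigskip
{\bf Caveats:}
\begin{itemize}
\item The region $\omega<-k$ contributes even in the vacuum, and its contribution diverges.
\item After the vacuum is subtracted, the region $\omega\approx-k$ still carries no Boltzmann factor. It is the source of the power law tail.
\item The tail depends on the switching prescription. Ref.~\cite{BdV} finds $k^{-3}$ or $k^{-5}$. Ref.~\cite{michler2} finds $k^{-3}$, $k^{-7}$ or an exponential for three different switching functions.
\end{itemize}
A switching function acts as an external source of energy. To separate its effects from those of the finite lifetime, we need a plasma whose lifetime follows from its own dynamics.

\section{Real time approach}\label{sec:realtime}

\subsection{The state}

Consider a unitary conformal field theory in four dimensions with a conserved current $J^\mu$. Let $H$ be its Hamiltonian and $K$ the time component of the special conformal generator. The map
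\be\label{map}
t\pm r=L\tan\frac{\tau\pm\chi}{2}
\ee
identifies Minkowski space, up to a Weyl factor, with the region $|\tau|+\chi<\pi$ of the cylinder $\mathbb{R}\times S^3$. The sphere has unit radius and polar angle $\chi$. The two theories share one Hilbert space, and translations of $\tau$ are generated by $D=\frac12(LH+K/L)$~\cite{luscher}. We take the density matrix
\be\label{rho}
\hat\rho=\frac{e^{-\beta D}}{Z(\beta)}\;,\qquad \beta=\frac{2}{T_0L}\;,
\ee
and assume, as usual, that $Z(\beta)$ is finite for all $\beta>0$.

On the cylinder this is a plasma at rest. In Minkowski space it is a perfect fluid flowing along $\xi=\partial_\tau$~\cite{friess}, with local temperature
\be\label{T}
T(t,r)=\frac{1}{\beta|\xi|}=\frac{T_0L^2}{\sqrt{[L^2+(t+r)^2][L^2+(t-r)^2]}}\;.
\ee
The fireball contracts, reaches the temperature $T_0$ at the origin, and expands. Its mean energy $\langle D\rangle/L$ is finite. All matter hotter than a given $T_c$ lies in the bounded region $|t|+r<LT_0/T_c$. A convenient measure of the lifetime is $\int dt\,T(t,0)/T_0=\pi L$.

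\subsection{Gauge invariance and the photon number}

Let $Y_{j\mu}$ be the spherical harmonics, and define
\be
\Lambda=\sqrt{j(j+1)}\;,\qquad \mathbf{Z}^E=\frac{\nabla_\Omega Y_{j\mu}}{\Lambda}\;,\qquad
\mathbf{Z}^M=\hat{\mathbf r}\times\mathbf{Z}^E\;.
\ee
The magnetic and electric photon modes with $j\geq1$ are
\be
\mathbf{a}^M=\sqrt{\frac{k}{\pi}}\;\mathrm{j}_j(kr)\,\mathbf{Z}^M\;,\qquad
\mathbf{a}^E=\frac1k\,\nabla\times\mathbf{a}^M\;,
\ee
where $\mathrm{j}_j$ is a spherical Bessel function. They are normalized to $\delta(k-k')/2k$. With no photons in the far past, the number of photons in the far future is, to lowest order in $e$~\cite{mclerran,serreau},
\be\label{defN}
\frac{dN_j}{dk}=\sum_{X=M,E}\;\sum_\mu\mathrm{Tr}\big[\hat\rho\,\cA^\dagger\cA\big]\;,\qquad
\cA(k)=e\int d^4x\;e^{ikt}\,\mathbf{a}^{X*}\cdot\mathbf{J}\;.
\ee
The integral covers all times and is defined, as always, with wave packets in $k$. The current is the conserved Heisenberg current of the strongly interacting theory, and the coupling $e$ is constant.

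A photon of angular momentum $j$ has impact parameter $j/k$. We study the multipoles and their partial sums
\be\label{Nb}
\frac{dN^{(b)}}{dk}=\sum_{1\leq j\leq kb}\frac{dN_j}{dk}\;,
\ee
for any fixed $b$. If $b>LT_0/T_c$, this includes every ray that crosses matter hotter than $T_c$. The remaining photons come from distances at which QCD would have hadronized. Their sum has the collinear sensitivity familiar from quark fragmentation, and we make no claim about its convergence.

\subsection{Spectral functions}

For integers $n>j$ let $\varphi(\chi)\propto\sin^{j+1}\!\chi\;C^{(j+1)}_{n-j-1}(\cos\chi)$, where $C$ is a Gegenbauer polynomial and $\int_0^\pi\varphi^2d\chi=1$. This trigonometric polynomial of degree $n$ obeys
\be\label{phi}
-\varphi''+\frac{\Lambda^2}{\sin^2\chi}\,\varphi=n^2\varphi\;,\qquad
\varphi(\pi-\chi)=(-1)^{n-j-1}\varphi(\chi)\;.
\ee
The normalized scalar and transverse vector harmonics on $S^3$ are
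\be
Q=\frac{\varphi}{\sin\chi}\,Y_{j\mu}\;,\qquad
\mathbf{V}^M=\frac{\varphi}{\sin\chi}\,\mathbf{Z}^M\;,\qquad
\mathbf{V}^E=\frac1n\,\nabla\times\mathbf{V}^M\;.
\ee
They satisfy $-\nabla^2Q=(n^2-1)Q$ and $\nabla\times\mathbf{V}^E=n\mathbf{V}^M$. In terms of eigenstates $\psi,\psi'$ of $D$, with weights $P_\psi=e^{-\beta D_\psi}/Z$, define
\be\label{W}
W_T(n,\omega)=2\pi\sum_{\psi,\psi'}P_\psi\,
\Big|\langle\psi'|\int_{S^3}\mathbf{V}^{X*}\cdot\mathbf{J}\,|\psi\rangle\Big|^2\,
\delta(\omega-D_\psi+D_{\psi'})\;.
\ee
Define $W_0(n,\omega)$ in the same way with $Q^*J^0$ in place of $\mathbf{V}^{X*}\cdot\mathbf{J}$. By $SO(4)$ invariance these functions do not depend on $j$ or $\mu$. The choices $X=M,E$ both give the average over the two helicities. They are equilibrium quantities, and in the flat limit $e^2W_T=n_B\,\mathrm{Im}\Pi_T$ at momentum $n$ and temperature $1/\beta$.

\section{Photon yield}\label{sec:yield}

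\subsection{The emission amplitude}

The matrix element $\langle\psi'|J^\mu|\psi\rangle$ is a smooth, conserved, classical current on the whole cylinder. It has the time dependence $e^{-i\omega\tau}$, with $\omega=D_\psi-D_{\psi'}$. It contains finitely many harmonics, because the eigenspaces of $D$ are finite dimensional. For each harmonic with $j\geq1$, Maxwell's equations on the cylinder are solved by
\be\label{fields}
e^{i\omega\tau}(\mathbf{E},\mathbf{B})=
\frac{(i\omega\mathbf{V}^M,\,n\mathbf{V}^E)}{n^2-\omega^2}\;,\qquad
\frac{(i\omega\mathbf{V}^E,\,n\mathbf{V}^M)}{n^2-\omega^2}\;,\qquad
\frac{(-\nabla Q,\,0)}{n^2-1}\;.
\ee
The respective sources are $\mathbf{V}^M$, $\mathbf{V}^E$, and the charge density $Q$ together with the longitudinal current required by charge conservation. At $\omega=\pm n$ one subtracts a free solution and takes the limit, which amounts to taking the limit in the formulas below.

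Maxwell's equations are Weyl invariant, so eq.~(\ref{fields}) also gives a solution in Minkowski space. There, for a classical current, the equations and $\nabla\times\nabla\times\mathbf{a}=k^2\mathbf{a}$ imply
\be\label{green}
e^{ikt}\int d^3r\;\mathbf{a}^*\cdot\mathbf{J}=-\frac{d}{dt}\left\{e^{ikt}\int d^3r
\left[\mathbf{a}^*\cdot\mathbf{E}+\frac ik\,(\nabla\times\mathbf{a}^*)\cdot\mathbf{B}\right]\right\}.
\ee
The amplitude is therefore a boundary term, built from gauge invariant field strengths.

As $t\to\pm\infty$ the wave packet concentrates on a shell of fixed thickness at $r\approx|t|$. In this shell the fields are $\mathcal{O}(1/r)$, since they are smooth on the cylinder, and only the leading terms of the modes survive. With $u=t-r$ and $v=t+r$, these are
\be
e^{ikt}\mathbf{a}^{X*}\to\frac{\text{phase}}{2r\sqrt{\pi k}}
\left[e^{iku}-\eta_X\,e^{ikv}\right]\mathbf{Z}^{X*}\;,\qquad \eta_M=(-1)^j\;,\quad\eta_E=-(-1)^j\;.
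\ee
The braces in eq.~(\ref{green}) then pick out $r(\mathbf{E}-\hat{\mathbf r}\times\mathbf{B})$ at late times and $r(\mathbf{E}+\hat{\mathbf r}\times\mathbf{B})$ at early times.

As in ref.~\cite{hofman}, we now use that null infinity lies at a finite place on the cylinder. Its future part is the set of points $(\tau,\pi-\tau)$ with $0<\tau<\pi$, where $u=-L\cot\tau$. Its past part is the set $(\tau-\pi,\tau)$, where $v=-L\cot\tau$. Because the field strength is a two-form, $\frac12r(\mathbf{E}-\hat{\mathbf r}\times\mathbf{B})\,du$ equals $\sin\chi\,(\mathbf{E}-\hat{\mathbf r}\times\mathbf{B})\,d\tau$ in terms of the cylinder fields, and similarly in the past. With $x=kL$ we obtain, up to a phase,
\begin{align}
\langle\psi'|\cA|\psi\rangle&=\frac{e}{\sqrt{\pi k}}\int_0^\pi d\tau\;e^{-ix\cot\tau}
\big[R^+(\tau,\pi-\tau)+\eta_X\,R^-(\tau-\pi,\tau)\big]\;,\label{amp}\\
R^\pm(\tau,\chi)&=\sin\chi\int d\Omega\;\mathbf{Z}^{X*}\cdot(\mathbf{E}\mp\hat{\mathbf r}\times\mathbf{B})\;.\nonumber
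\end{align}

The tangential parts of $\mathbf{V}^M$, $\mathbf{V}^E$ and $\nabla Q$, multiplied by $\sin\chi$, are $\varphi\mathbf{Z}^M$, $-\varphi'\mathbf{Z}^E/n$ and $\Lambda\varphi\mathbf{Z}^E/\sin\chi$. The three solutions (\ref{fields}) thus give
\be
e^{i\omega\tau}R^\pm=\frac{i\omega\varphi\pm\varphi'}{n^2-\omega^2}\;,\qquad
\frac{\pm n\varphi-i\omega\varphi'/n}{n^2-\omega^2}\;,\qquad
-\frac{\Lambda\varphi}{(n^2-1)\sin\chi}\;.
\ee
The first contributes to the magnetic multipole and the other two to the electric one. By the reflection property in eq.~(\ref{phi}), the two terms in eq.~(\ref{amp}) are proportional to each other. Up to a sign, the integral equals
\be\label{three}
\frac{1-(-1)^ne^{i\pi\omega}}{n^2-\omega^2}\,I_M\;,\qquad
\frac{1-(-1)^ne^{i\pi\omega}}{n^2-\omega^2}\,I_E\;,\qquad
\frac{1+(-1)^ne^{i\pi\omega}}{n^2-1}\,I_0\;,
\ee
where the form factors are
\be\label{I}
\left\{\begin{array}{c}I_M\\ I_E\\ I_0\end{array}\right\}
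=\int_0^\pi d\tau\;e^{-ix\cot\tau-i\omega\tau}
\left\{\begin{array}{c}\varphi'(\tau)-i\omega\varphi(\tau)\\
n\varphi(\tau)+i\omega\varphi'(\tau)/n\\
\Lambda\,\varphi(\tau)/\sin\tau\end{array}\right\}.
\ee
Each is a finite sum of Bateman functions, given in appendix~\ref{app:form}.

\subsection{The yield to all orders in the strong interaction}

We square the amplitude and sum over the states. Cross terms between different representations of $SO(4)$ cancel within each pair of eigenspaces of $D$. Using eq.~(\ref{W}) we find
\begin{align}
\frac{dN_j}{dk}=(2j+1)\,\frac{8\alpha_{em}}{\pi k}\sum_{n>j}\int_{-\infty}^{\infty}d\omega\,\Bigg\{
&\frac{\sin^2\frac{\pi}{2}(\omega-n)}{(\omega^2-n^2)^2}\;W_T(n,\omega)\,\big(|I_M|^2+|I_E|^2\big)\nonumber\\
+\;&\frac{\cos^2\frac{\pi}{2}(\omega-n)}{(n^2-1)^2}\;W_0(n,\omega)\,|I_0|^2\Bigg\}\;.\label{main}
\end{align}
This is our first main result. It has the following features.
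\begin{itemize}
\item Every term is non-negative, and nothing has been subtracted.
\item The transverse term contains the kernel of eq.~(\ref{old}), with $\Delta t$ replaced by $\pi$. This is the time $\tau$ that any light ray takes to cross Minkowski space. Frequencies off the light cone do contribute, as ref.~\cite{BdV} maintained.
\item Unlike eq.~(\ref{old}), it contains form factors that project on a photon of positive Minkowski energy. They fall faster than any power as $\omega+n\to-\infty$.
\item Charge fluctuations contribute through $W_0$, a term absent from eq.~(\ref{old}).
\end{itemize}

\subsection{The vacuum and free quarks}

In the vacuum the intermediate states are the current and its descendants. They have $-\omega=n+2,n+4,\dots$ in $W_T$ and $-\omega=n+1,n+3,\dots$ in $W_0$. All these values are zeros of the kernels in eq.~(\ref{main}), so the vacuum does not radiate. The mechanism resembles that of the double discontinuity of conformal correlators~\cite{caronhuot}.

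A free massless quark on $S^3$ has energy $l+\frac32$ and $SO(4)$ spins $(\frac{l+1}{2},\frac l2)$ or $(\frac l2,\frac{l+1}2)$, according to its helicity. The transverse harmonics have spins $(\frac n2,\frac n2-1)$ or $(\frac n2-1,\frac n2)$, and the scalar ones have $(\frac{n-1}2,\frac{n-1}2)$.

When a quark changes level, both of its spins change by $|\omega|/2$. When a pair is created or annihilated, both spins add up to at most $|\omega|/2-1$, in integer steps. Hence $W_T$ is supported where $\omega-n$ is even and $|\omega|\neq n$, while $W_0$ is supported where $\omega-n$ is odd. These are again zeros of the kernels.

Therefore \emph{a fireball of free quarks emits no photons at order $\alpha_{em}$, however short its lifetime}. This agrees with the kinematics of massless particles, whereas eq.~(\ref{old}) gives a non-zero answer for free quarks.

\subsection{Finiteness}\label{sub:finite}

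The sum over $n$ in eq.~(\ref{main}) probes $\omega\approx-n$, the region that produces the tail of eq.~(\ref{old}). Power counting alone would allow a logarithmic divergence there. We control it with the light cone expansion, in the spirit of the large spin analysis of refs.~\cite{FKPS,KZ}.

Choose a great circle of $S^3$, and let $\mathcal{R}$ generate rotations along it. Let $J_\perp$ be a component of the current normal to the circle, at one of its points. Define
\be\label{G}
G(s,\epsilon)=\sum_{\psi,\psi'}P_\psi\,|\langle\psi'|J_\perp|\psi\rangle|^2\;
e^{-s(\Delta D-\Delta\mathcal{R})-\epsilon(\Delta D+\Delta\mathcal{R})}\;,
\ee
where $\Delta$ denotes the final minus the initial eigenvalue. Define $G_0$ in the same way with $J^0$. These are thermal two point functions at squared distance $4\sinh s\,\sinh\epsilon$, and $\epsilon\to0$ is the light cone limit.

The identity operator contributes $G_{\rm vac}=c_J(\sinh s\,\sinh\epsilon)^{-3}$ to $G$, with $c_J$ a constant. Every other operator is suppressed by $\epsilon$ raised to half its collinear twist, and unitarity makes this twist at least one~\cite{mack}. Thus, at each temperature, there are constants $s_0,\eta,C>0$ such that
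\be\label{LC}
\left|\frac{G}{G_{\rm vac}}-1\right|\leq C\epsilon^{\eta}\;,\qquad
G_0\leq\frac{C}{(s\epsilon)^{4}}\qquad\text{for }0<\epsilon\leq s\leq s_0\;.
\ee
We take this standard form of the operator product expansion as our dynamical input. It involves only short distances.

The leading term in eq.~(\ref{LC}) is the vacuum one, which the kernels annihilate. Appendix~\ref{app:finite} shows that the remainder makes eq.~(\ref{main}) converge, and that for every $x_0>0$
\be\label{finite}
\frac{dN_j}{dk}\leq C(\beta,x_0)\,\frac{j^3}{k}\qquad\text{for all $j\geq1$ and $kL\geq x_0$}\;.
\ee
In particular $dN^{(b)}/dk$ is finite and grows at most as $k^3$. Symmetry turns this crude bound into a sharp one.

\section{Hard photons: the exact slope}\label{sec:slope}

\subsection{The energy distribution of the fireball}

The generators $H$, $K$ and the dilatation form an $SL(2,\mathbb{R})$ algebra. Apart from the vacuum, the Hilbert space is a sum of irreducible representations $\sigma$, in which $D$ has eigenvalues $h_\sigma+l$ with $h_\sigma>0$ and $l=0,1,\dots$. Each is a space of wave functions of the energy $\cE>0$. The eigenfunctions of $D$ are Laguerre functions~\cite{dAFF},
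\be\label{lag}
\psi_l(\cE)=\left[\frac{2L\;l!}{\Gamma(2h+l)}\right]^{1/2}(2L\cE)^{h-\frac12}\,e^{-L\cE}\,
\mathrm{L}_l^{(2h-1)}(2L\cE)\;.
\ee
The Hille-Hardy formula~\cite{DLMF} gives their thermal sum in terms of a modified Bessel function,
\be\label{ph}
p_h^{\beta,L}(\cE)\equiv\sum_le^{-\beta(h+l)}|\psi_l(\cE)|^2
=\frac{L}{\sinh\frac\beta2}\;e^{-2L\cE\coth\frac\beta2}\;
\mathrm{I}_{2h-1}\!\left(\frac{2L\cE}{\sinh\frac\beta2}\right).
\ee
For large $\cE$ this behaves as $\cE^{-1/2}e^{-\cE/\Teff}$, where for \emph{every} $h$
\be\label{Teffdef}
\frac1{\Teff}\equiv2L\,\frac{\cosh\frac\beta2-1}{\sinh\frac\beta2}=2L\tanh\frac\beta4\;.
\ee

The operator $\cA(k)$ lowers the energy by exactly $k$, so $\cA^\dagger\cA$ commutes with $H$. Its expectation value within one representation is therefore a weighted integral of $|\psi(\cE)|^2$, and dilatation covariance fixes how the weight scales:
\be\label{frag}
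\sum_{X,\mu}\|\cA(k)\psi\|^2=\int_k^\infty\frac{d\cE}{\cE}\;|\psi(\cE)|^2\,F_{\sigma j}(k/\cE)\;.
\ee
The function $F_{\sigma j}(z)\geq0$ depends on the dynamics but not on $\beta$ or $L$. Summing over the states gives
\be\label{rep}
Z(\beta)\,\frac{dN_j}{dk}=\sum_\sigma\int_k^\infty\frac{d\cE}{\cE}\;p^{\beta,L}_{h_\sigma}(\cE)\,F_{\sigma j}(k/\cE)\;.
\ee

\subsection{Upper bound}

For $0<a<1/\Teff$ define a second fireball by
\be
\cosh\frac{\beta'}2=\cosh\frac\beta2-\frac{a}{2L}\sinh\frac\beta2\;,\qquad
L'=L\,\frac{\sinh\frac{\beta'}2}{\sinh\frac\beta2}\;.
\ee
The restriction on $a$ is precisely the condition that $\beta'$ be real and positive. Eq.~(\ref{ph}) shows that $p_h^{\beta,L}(\cE)=e^{-a\cE}p_h^{\beta',L'}(\cE)$ for all $h$. Since $\cE\geq k$ in eq.~(\ref{rep}),
\be\label{upper}
\frac{dN_j}{dk}\bigg|_{\beta,L}\leq\frac{Z(\beta')}{Z(\beta)}\;e^{-ak}\;\frac{dN_j}{dk}\bigg|_{\beta',L'}\;.
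\ee
Applying eq.~(\ref{finite}) to the second fireball gives $dN^{(b)}/dk\leq Ck^3e^{-ak}$ at large $k$, for every $a<1/\Teff$. This excludes a power law tail.

\subsection{Lower bound}

Suppose that some multipole $j$ radiates. Then an amplitude $\langle\psi'|\cA(k)|\psi\rangle$ is not identically zero, for a state $\psi=\psi_l$ in some representation $\sigma$. By eqs.~(\ref{amp}) and (\ref{three}), this amplitude is $k^{-1/2}$ times a finite sum of Bateman functions. By eq.~(\ref{Basym}), its square behaves at large $k$ as a power of $k$ times $e^{-2kL}$.

It follows that $F_{\sigma j}$ cannot vanish almost everywhere on an interval $z_0<z<1$. Suppose that it did, and choose $\zeta$ with $z_0<\zeta<1$. Eq.~(\ref{lag}) gives $|\psi(\cE)|^2\leq C\cE^{2h-1}e^{-2\zeta L\cE}$, so eq.~(\ref{frag}) would give
\be
\|\cA(k)\psi\|^2\leq Ck^{2h-1}\int_0^{z_0}\frac{dz}{z^{2h}}\,e^{-2\zeta kL/z}F_{\sigma j}(z)
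\leq C'k^{2h-1}e^{-2\zeta kL/z_0}
\ee
at large $k$. The last step uses that the integral converges at one fixed $k$. This holds because the state $\psi_0$ has a finite yield, by eq.~(\ref{finite}). Since $\zeta/z_0>1$, the norm would fall faster than one of its own components, which is impossible.

We may therefore keep only the representation $\sigma$ and the range $z_0<k/\cE<1$ in eq.~(\ref{rep}). This gives $dN_j/dk\geq c\,k^{-1/2}e^{-k/(z_0\Teff)}$ at large $k$, with $c>0$, for every $z_0<1$. Combining the two bounds,
\be\label{slope}
\lim_{k\to\infty}\frac1k\,\ln\frac{dN^{(b)}}{dk}=-\frac1{\Teff}\;,\qquad
\Teff=\frac{1}{2L\tanh\dfrac{1}{2T_0L}}=T_0\left[1+\frac1{12\,T_0^2L^2}+\dots\right].
\ee
This is our second main result. It holds for every $b>0$, provided that the fireball radiates at all. By eq.~(\ref{main}) and appendix~\ref{app:form}, it does so as soon as $W_T$ has weight at non-integer $\omega$. The slope does not depend on the coupling or on the field content.

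The limit (\ref{slope}) does not say where the asymptotic regime begins, since the constant in eq.~(\ref{upper}) is large for a large fireball. We turn next to momenta of a few times $T_0$.

\section{Real time vs.\ S-matrix yields}\label{sec:SM}

The results of this section come from a stationary phase evaluation and carry no error bounds. Nothing in the previous sections depends on them.

We take $T_0L\gg1$ at fixed $k/T_0$ and $b/L$, with the mean free path and the photon formation time much shorter than $L$. The spectral functions then reduce to those of flat space and vary slowly on the unit scale of $\omega$.

\subsection{The limit of long lifetime}

The WKB form of $\varphi(\tau)$ is a sum of two waves $\exp(-i\int m\,d\tau)$, each of squared amplitude $n/(2\pi|m|)$. Here $m=\pm\sqrt{n^2-q^2}$ and $q=j/\sin\tau$. The phase in eq.~(\ref{I}) is stationary when
\be\label{saddle}
\omega+m=\nu\equiv\frac{x}{\sin^2\tau}\;.
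\ee
Interference between different stationary points oscillates with $n$ and is dropped. Using $n\,dn=m\,dm$, the sum over $n$ then reduces to
\be
\sum_n\big\{|I_M|^2,\;|I_E|^2,\;|I_0|^2\big\}\;\longrightarrow\;\int_0^\pi d\tau\;\{\nu^2,\;g^2,\;q^2\}\;,
\qquad g=\frac{n^2+\omega m}{n}\;,
\ee
with $m=\nu-\omega$ and $n^2=m^2+q^2$ in all remaining factors. On slowly varying functions the kernels act as
\be
\frac{4\sin^2\frac\pi2(\omega-n)}{(\omega-n)^2}\to2\pi^2\delta(\omega-n)+\mathrm{Pf}\frac{2}{(\omega-n)^2}\;,\qquad
4\cos^2\tfrac\pi2(\omega-n)\to2\;,
\ee
where Pf denotes the finite part.

Introduce a vector $\mathbf{y}$ with component $L\cot\tau$ along the photon direction and transverse length $j/k$. Then
\be
\omega^2-n^2=2\nu(\omega-n_0)\;,\qquad n_0=\frac{\nu^2+q^2}{2\nu}=\frac{k\,(L^2+\mathbf{y}^2)}{2L}\;,
\ee
and eq.~(\ref{main}) becomes
\begin{align}
\frac{dN^{(b)}}{d^3k}&\simeq\frac{2}{(2\pi)^3}\int_{|\mathbf{y}_\perp|<b}d^3y\;(f_S+f_c)\;,\qquad
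f_S=\frac{\pi e^2\,W_T(n_0,n_0)}{2n_0}\;,\label{fS}\\
f_c&=\frac{2e^2}{\nu}\;\mathrm{Pf}\!\int\frac{d\omega}{2\pi}
\left[\frac{\nu^2+g^2}{4\nu^2(\omega-n_0)^2}\,W_T(n,\omega)+\frac{q^2}{n^4}\,W_0(n,\omega)\right].\label{cloud}
\end{align}

The term $f_S$ is the S-matrix yield. To see this, follow the ray that passes through $\mathbf{y}$ at $t=0$. Along it $k_\mu\xi^\mu=n_0$ is constant, and the local equilibrium rate is
\be
k\,\frac{dN}{d^4x\,d^3k}=\frac{e^2\,W_T(n_0,n_0)}{(2\pi)^3\,|\xi|^2}\;.
\ee
Since $dt/(k|\xi|^2)=d\tau/n_0$ and $\tau$ increases by $\pi$ along the ray, integrating this rate gives exactly $f_S$. This also checks the normalization of eq.~(\ref{main}).

\subsection{The virtual photon cloud}

The spectral functions scale as $(T_0L)^2$. Hence $f_S$ is of order $T_0L$ and $f_c$ is of order one, so the first correction has relative size $1/(T_0L)$.

The term $f_c$ is the counterpart of the time independent part of eq.~(\ref{old}), which ref.~\cite{BdV} identified with the virtual photon cloud of the medium. There is one essential difference. Eq.~(\ref{old}) integrates over $\omega$ at fixed spatial momentum. Eq.~(\ref{cloud}) integrates at fixed \emph{light cone} momentum $\nu$, because the cloud is released along null infinity.

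As a result $\omega+n\geq\nu\geq kL$ throughout the integral, and the region $\omega\approx-n$ is reached only with this offset. A medium that gives up light cone momentum $\nu$ must supply an energy of at least $\nu/2$. The cloud therefore carries the Boltzmann factor $e^{-\beta kL/2}=e^{-k/T_0}$, just as $f_S$ does.

For an estimate, take two light flavors at weak coupling and $k\gg T_0$, so that $n_0\approx kL/2$. Just above the light cone the one loop polarization~\cite{BdV} gives $e^2W_T\approx\frac{20}{9}\alpha_{em}\,n(\omega-n)e^{-\beta\omega}$. This makes eq.~(\ref{cloud}) logarithmic between the inverse formation time $1/t_f$ and the temperature:
\be
f_c\approx\frac{10\,\alpha_{em}}{9\pi}\;e^{-\beta n_0}\,\ln(T_0t_f)\;.
\ee
The spacelike region, which includes a logarithm of $b$, is suppressed by $T_0/k$. On the light cone $e^2W_T=\frac{40\pi}{9}\alpha_{em}\alpha_s\,\mathcal{C}\,\beta^{-2}e^{-\beta n}$, where $\mathcal{C}(k/T)$ is the sum of the logarithmic and constant terms of ref.~\cite{AMY}. Thus
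\be\label{ratio}
\frac{f_c}{f_S}\approx\frac{k}{T_0}\;\frac{\ln(T_0t_f)}{\pi^3\,\alpha_s\,\mathcal{C}\;T_0L}\;.
\ee
Although $f_c$ has no explicit power of $\alpha_s$, it requires a mean free path shorter than $L$. It does not conflict with the vanishing yield of free quarks.

\section{Conclusions, discussions and implications}\label{sec:conclusions}

We have computed the photon yield of an interacting plasma that forms and disperses under its own Hamiltonian. Eq.~(\ref{main}) replaces the finite time formula (\ref{old}) and its subtracted versions. It conserves the current, counts only asymptotic photons, and holds to all orders in the strong interaction. Given the light cone expansion (\ref{LC}), every multipole is finite and the hard spectrum is exponential, with the slope (\ref{slope}).

A finite lifetime therefore does not by itself produce a power law tail. In every theory of the class considered here, a fireball of arbitrarily short lifetime is a counterexample.

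\bigskip
{\bf Phenomenological consequences:} As an illustration take $T_0=0.3~\mathrm{GeV}$ and a lifetime $\pi L=10~\mathrm{fm}/c$, so that $T_0L\approx4.8$.
\begin{itemize}
\item The asymptotic inverse slope exceeds the peak temperature by about $0.4\%$, or $1~\mathrm{MeV}$. In this sense hard photons remain a clean thermometer of the fireball.
\item At $k=3~\mathrm{GeV}$, with $\alpha_s=0.24$ and $\mathcal{C}\approx2.4$~\cite{AMY}, eq.~(\ref{ratio}) gives $f_c/f_S\approx0.12\,\ln(T_0t_f)$. The logarithm is not large and $t_f\ll L$ holds only marginally, so this is an order of magnitude. It indicates a modest change of normalization rather than a flattening of the spectrum.
\end{itemize}

{\bf More questions:}
\begin{itemize}
\item Our fireball has a contracting stage in place of a nuclear collision. Hard scatterings in a real collision produce their own power law spectrum of prompt photons, which our results do not address.
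\item How do the running coupling and hadronization modify eq.~(\ref{cloud})? We expect its logarithm of $b$ to merge with the usual quark to photon fragmentation.
\item Does the sum over all multipoles converge in an interacting conformal theory? Our proof does not decide this. If the sum is polynomially bounded in $k$ at every temperature, section~\ref{sec:slope} shows that it has the same slope.
\end{itemize}

\appendix

\section{The form factors}\label{app:form}

The basic integral is Bateman's function~\cite{bateman}, which is a Whittaker function for $x>0$:
\be\label{Basym}
\cB_\nu(x)=\int_0^\pi d\tau\,e^{-ix\cot\tau-i\nu\tau}
=\pi e^{-i\pi\nu/2}\,\frac{\mathrm{W}_{\nu/2,\,1/2}(2x)}{\Gamma(1+\nu/2)}
\;\underset{x\to\infty}{\sim}\;\pi e^{-i\pi\nu/2}\,\frac{(2x)^{\nu/2}e^{-x}}{\Gamma(1+\nu/2)}\;.
\ee
It vanishes identically for $\nu=-2,-4,\dots$. The other values of $\nu$ have distinct leading powers. A finite sum of these functions is therefore either zero or asymptotic to a power times $e^{-x}$.

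Clearly $|\cB_\nu|\leq\pi$. For $\nu\leq-2$, the Laplace representation of the Whittaker function~\cite{DLMF} gives
\be\label{Bbound}
|\cB_\nu(x)|=2\left|\sin\frac{\pi\nu}2\right|\int_1^\infty\frac{dy\;e^{-xy}}{(y+1)^2}
\left(\frac{y-1}{y+1}\right)^{|\nu|/2-1}\leq e^{-2\sqrt{x(|\nu|-2)}}\;.
\ee
Here we used $(y-1)/(y+1)\leq e^{-2/y}$ and $xy+c/y\geq2\sqrt{xc}$.

Expand, with $p=0,2,4,\dots$,
\be
\varphi(\tau)=\sum_{p\leq2n}c_p\,e^{-i(n-p)\tau}\;,\qquad
\frac{\varphi(\tau)}{\sin\tau}=\sum_{p\leq2n-2}d_p\,e^{-i(n-1-p)\tau}\;.
\ee
We have $c_0\neq0$, and normalization gives $\sum|c_p|^2=1/\pi$. Multiplying the second series by $\sin\tau$ gives $d_p=-2i\sum_{p'\leq p}c_{p'}$, hence $|d_p|^2\leq(2p+4)/\pi$. In terms of $\delta=-\omega-n$,
\begin{align}
I_M&=i\sum_pc_p\,(\delta+p)\,\cB_{-\delta-p}\;,\qquad
I_E=\sum_pc_p\Big[p-\delta\,\frac{n-p}{n}\Big]\cB_{-\delta-p}\;,\nonumber\\
I_0&=\Lambda\sum_pd_p\,\cB_{-\delta-p-1}\;.
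\end{align}
For non-integer $\omega$ the term $p=0$ dominates $I_M$ at large $x$, so $I_M$ is not identically zero.

The Cauchy-Schwarz inequality gives $|I_{M,E}|^2\leq\pi^{-1}\sum_p(|\delta|+p)^2|\cB_{-\delta-p}|^2$. For $I_0$ we use the bound on $d_p$ directly. Terms with $p\leq2-\delta$ are bounded using $|\cB_\nu|\leq\pi$, and the rest using eq.~(\ref{Bbound}). Uniformly in $n$, $j$ and $x\geq x_0$, we obtain
\be\label{hbound}
|I_M|^2,\;|I_E|^2,\;\frac{|I_0|^2}{\Lambda^2}\;\leq\;w(\delta)\equiv
\begin{cases}C(1+|\delta|)^3\;,&\delta\leq0\;,\\ C(1+\delta)^{-10}\;,&\delta>0\;.\end{cases}
\ee

\section{Convergence of the yield}\label{app:finite}

\subsection{Bounds on the spectral functions}

By $SO(4)$ invariance, eq.~(\ref{G}) is a sum of non-negative terms, one for each harmonic. Each term is a spectral function multiplied by the square of the harmonic on the circle. We keep only the harmonics with the largest value $\Delta\mathcal{R}=n-1$.

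Write $S^3$ as $|z_1|^2+|z_2|^2=1$, with the circle at $z_2=0$. The transverse harmonics in question are $z_1^{n-2}(z_1dz_2-z_2dz_1)$ and its image under $z_2\to\bar z_2$. After normalization, the square of the normal component of each on the circle is $(n-1)/4\pi^2$. The scalar harmonic is $z_1^{n-1}$, and the corresponding weight is $n/2\pi^2$. For these terms
\be
\Delta D-\Delta\mathcal{R}=\delta+1\;,\qquad\Delta D+\Delta\mathcal{R}=2n+\delta-1\;.
\ee

For $N=2,4,8,\dots$ let $[\,f\,]_T=\sum_{N\leq n<2N}\int d\omega\,W_T(n,\omega)f(\delta)$, and define $[\,f\,]_0$ likewise with $W_0$. Put $s_1=s_0/2$, and let $\theta$ be the step function. Eq.~(\ref{LC}) at $s=s_1$ and $\epsilon=s_1/2N$ gives
\be\label{b1}
\big[\theta(-\delta)e^{s_1|\delta|}\big]_T\leq CN^2\;,\qquad
\big[\theta(-\delta)e^{s_1|\delta|}\big]_0\leq CN^3\;.
\ee
For $U\geq1$, the choice $s=s_1/U$ and $\epsilon=s_1/(2NU)$ gives
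\be\label{b2}
\big[\theta(\delta)\theta(U-\delta)\big]_T\leq CN^2U^6\;,\qquad
\big[\theta(\delta)\theta(U-\delta)\big]_0\leq CN^3U^8\;.
\ee

We need one stronger bound, which uses the zeros of $\kappa(\delta)=\sin^2(\pi\delta/2)/\delta^2$. Fix $\epsilon\leq s_0/4$ and consider $\Phi(s)=\epsilon^3(G-G_{\rm vac})$. Both terms are Laplace transforms of positive measures. Hence $\Phi$ is analytic in the strip $s_0/4<\mathrm{Re}\,s<s_0$, and eq.~(\ref{LC}) bounds it there uniformly in $\epsilon$. On the real segment $|\Phi|\leq C\epsilon^\eta$.

The two constants theorem~\cite{ransford} states that an analytic function bounded by $M_1$ in a domain, and by $M_2$ on part of its boundary, is bounded by $M_2^{\lambda}M_1^{1-\lambda}$. Here $\lambda>0$ is the harmonic measure of that part at the point considered. Applying it to the upper and lower half strips, we find a $\gamma>0$ independent of $\epsilon$ such that
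\be\label{two}
|\Phi(s_1+it)|\leq C\epsilon^\gamma\qquad\text{for }|t|\leq\pi\;.
\ee

Now integrate $G(s_1+it,\epsilon)$ against $\frac14(\pi-|t|)e^{it}$ over $|t|\leq\pi$. This inserts the non-negative factor $\kappa(\Delta D-\Delta\mathcal{R}-1)$ in eq.~(\ref{G}). The same operation annihilates $G_{\rm vac}$, whose expansion in $e^{-s}$ contains only $\Delta D-\Delta\mathcal{R}=3,5,7,\dots$. By eq.~(\ref{two}) the result is at most $C\epsilon^{\gamma-3}$. Keeping the same harmonics as before and setting $\epsilon=s_1/2N$ gives
\be\label{b3}
\Big[\kappa(\delta)\big(\theta(-\delta)e^{s_1|\delta|}+\theta(\delta)e^{-2s_1\delta}\big)\Big]_T\leq CN^{2-\gamma}\;.
\ee

\subsection{Summation}

The transverse kernel in eq.~(\ref{main}) equals $\kappa(\delta)/(2n+\delta)^2$. We bound the form factors by eq.~(\ref{hbound}) and set $U_N=\max\{1,\,\gamma\ln N/4s_1\}$. The shell $N\leq n<2N$ splits into three ranges.
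\begin{itemize}
\item For $\delta\leq-n$ the kernel is bounded by a constant, and $w\leq Ce^{s_1|\delta|}e^{-s_1N/2}$. By eq.~(\ref{b1}) the contribution is at most $CN^2e^{-s_1N/2}$.
\item For $-n<\delta\leq U_N$ the kernel is at most $\kappa/N^2$. By eq.~(\ref{b3}) the contribution is at most $CN^{-\gamma}e^{2s_1U_N}\leq C'N^{-\gamma/2}$.
\item For $\delta>U_N$ the kernel is at most $C/N^2$. Applying eq.~(\ref{b2}) to dyadic intervals of $\delta$, the contribution is at most $CU_N^{-4}\leq C'(\ln N)^{-4}$.
\end{itemize}
The kernel of the charge term is at most $C/N^4$. By eqs.~(\ref{b1}) and (\ref{b2}), that term contributes at most $C\Lambda^2/N$.

All four bounds are summable over $N=2,4,8,\dots$. The sum and integral in eq.~(\ref{main}) are therefore bounded by $C\Lambda^2$, which proves eq.~(\ref{finite}).

\end{document}
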